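\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\capa}{\operatorname{cap}}

\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{Spectral sets and Lyapunov exponents of periodic multi-diagonal matrices}
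\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify periodic self-adjoint matrices with a given number of diagonals up to unitary equivalence. The rationality condition known for Jacobi matrices survives only when the multiplicity is maximal on the whole spectrum; every other system of bands with even multiplicities, bounded by the band width, occurs. We also find the closure of the set of Lyapunov exponents of real periodic matrices with a prescribed spectrum, and we treat the finite-gap problem for matrix Hill operators.
\end{abstract}

\section{Introduction}

In this paper we find all spectra, counted with multiplicity, of periodic self-adjoint matrices with a given number of diagonals, and we describe the Lyapunov exponents compatible with each of them. Moale and Yuditskii \cite{MY} solved the inverse problem for SMP matrices, a self-adjoint counterpart of CMV matrices; these correspond to 5-diagonal matrices with the simplest spectral surfaces. We put no restriction on the surface or on the number of diagonals.

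Let $\cP_n$ be the class of matrices $J$ on $\ell^2(\bbZ)$ which are periodic, of any period $d$, and satisfy
\begin{equation*}
J=J^*,\qquad J_{k,l}=0\ \text{ for } |k-l|>n,\qquad r_k:=J_{k+n,k}>0 .
\end{equation*}
Thus $\cP_1$ consists of Jacobi matrices, and $\cP_2$ is the general 5-diagonal class of \cite[Section 2]{MY}. By a \emph{chain} we mean a system of sets
$$
E_1\supset E_2\supset\dots\supset E_n,
$$
each a finite union of nondegenerate compact intervals. We require $E_1\ne\emptyset$; the other sets may be empty. By Floquet theory, every $J\in\cP_n$ is unitarily equivalent to multiplication by the independent variable in $\bigoplus_j L^2(E_j;\bbC^2)$ for a unique chain. We call the $E_j$ the \emph{spectral sets} of $J$: the spectrum is $E_1$, and the multiplicity is at least $2j$ on $E_j$.

\begin{problem}
Which chains are the spectral sets of matrices from $\cP_n$? Which Lyapunov exponents can accompany a given chain?
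\end{problem}

For $n=1$ the answer is classical, see \cite{EY} and, for Hill operators, \cite{MO}. A set $E$ is the spectrum of a periodic Jacobi matrix if and only if each of its components has rational equilibrium measure. The Lyapunov exponent is then the Green function $G_E$ of $\bar\bbC\setminus E$ with pole at infinity. For the class studied in \cite{MY} there is again one rationality condition for every gap. Yuditskii \cite{Y} realized an arbitrary set with $g$ gaps as the spectrum of a periodic GMP matrix, extending the two-interval result of \cite{EPY}. These matrices have $2g+3$ diagonals, so their width grows with $g$. For general $J\in\cP_n$ one has the correspondence with algebraic curves \cite{MvM} and results on the direct problem, see e.g. \cite{KK, GK}. We do not know of an earlier description of the spectral sets for any $n\ge2$.

\begin{theorem}\label{main}
A chain $E_1\supset\dots\supset E_n$ is the system of spectral sets of a matrix $J\in\cP_n$ if and only if
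\begin{itemize}
\item[(a)] $E_1\ne E_n$, or
\item[(b)] $E_1=E_n$ and every component of this set has rational equilibrium measure.
\end{itemize}
In both cases $J$ can be chosen real.
\end{theorem}

For instance, \emph{every} finite union of intervals is the spectrum, of multiplicity two, of a real periodic 5-diagonal matrix with positive outer diagonals.

We turn to the second question. For real $J\in\cP_n$ the Floquet multipliers of the equation $Ju=zu$ form $n$ pairs $w_j^{\pm1}$, where $1\le|w_1|\le\dots\le|w_n|$. The Lyapunov exponents, measured per $n$ sites, are
$$
\gamma_j(z)=\frac nd\log|w_j(z)|,\qquad z\in\bbC .
$$
Let $\Sigma$ be a finite union of nondegenerate compact intervals. We call a system of functions $(\gamma_1,\dots,\gamma_n)$ on $\bbC$ \emph{$\Sigma$-admissible} if
\begin{itemize}
\item[(i)] $0\le\gamma_1\le\dots\le\gamma_n$, $\gamma_j(\bar z)=\gamma_j(z)$, and $\gamma_j(z)-\log^+|z|$ is bounded;
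\item[(ii)] each sum $\Gamma_j=\gamma_j+\dots+\gamma_n$ is subharmonic in $\bbC$;
\item[(iii)] $\Gamma_1$ is harmonic in $\bbC\setminus\Sigma$.
\end{itemize}
Condition (iii) is the Thouless formula. Both (ii) and (iii) are familiar from the theory of ergodic operators on a strip \cite{CS, KS}. For $n=1$ the admissible functions are known to be the Lyapunov exponents of stationary Jacobi matrices \cite{CK, HR}. The next theorem says that for $n\ge 2$ the individual exponents obey no further restriction which is stable under limits. Closures are taken in $L^1_{\rm loc}(\bbC)$.

\begin{theorem}\label{lyap}
Let $n\ge2$.
\begin{itemize}
\item[(a)] Fix a chain with $E_1\ne E_n$. The closure of the set of Lyapunov exponents of real $J\in\cP_n$ with these spectral sets consists of all $E_1$-admissible systems such that $\gamma_j=0$ a.e. on $E_j$ for each $j$.
\item[(b)] Fix a compact interval $\Sigma$. The closure of the set of Lyapunov exponents of real $J\in\cP_n$ with spectrum in $\Sigma$ consists of all $\Sigma$-admissible systems.
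\end{itemize}
\end{theorem}

Let $\nu$ be the density of states of $J$, and let $R=(r_1\cdots r_d)^{1/d}$. For a periodic Jacobi matrix with spectrum $E$, $\nu$ is the equilibrium measure $\omega_E$ and $R=\capa E$. These identities are replaced by the following sharp inequalities.

\begin{corollary}\label{cor}
{\rm(a)} For a chain with $E_1\ne E_n$, the values of $R$ over real $J\in\cP_n$ with these spectral sets form a dense subset of the interval
$$
(\capa E_1\cdots\capa E_n)^{1/n}\le R\le\capa E_1 .
$$
{\rm(b)} Let $1\le m<n$, and consider the real $J\in\cP_n$ with a given spectrum $E$ of constant multiplicity $2m$. The weak closure of their densities of states is the set of all probability measures $\nu$ on $E$ with $\nu\ge\frac mn\omega_E$.
\end{corollary}

The method also applies to Hill operators $-d^2/dx^2+V(x)$ with a continuous periodic Hermitian $n\times n$ potential. Their spectral sets are defined in the same way.

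\begin{theorem}\label{hill}
Let each of the sets $E_1\supset\dots\supset E_n$ consist of a closed half-line, bounded below, and finitely many nondegenerate compact intervals. They are the spectral sets of an $n\times n$ Hill operator if and only if $E_1\neq E_n$ or $E_1=E_n$ is the spectrum of a scalar Hill operator. The potential can be chosen real and smooth.
\end{theorem}

Periodicity amounts to rationality of the periods of a differential on the spectral surface. For Jacobi matrices one achieves this by moving the ends of the bands \cite{Bo, To}. We keep the bands fixed and attach handles to the surface over non-real points. Each handle brings new periods, but it brings more parameters, and with sufficiently many handles the period map becomes a submersion. The argument gives no bound for the period. In Theorem \ref{lyap}, thin handles carry a prescribed flux from one sheet to the next.

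The paper is organized as follows. In Section \ref{s2} we introduce the surfaces and their functional model. Theorem \ref{main} is proved in Section \ref{s3}, and Theorem \ref{lyap} and its corollary in Section \ref{s4}. Hill operators are treated in Section \ref{s5}.

\section{Spectral surfaces with a prescribed boundary}\label{s2}

We first recall some standard facts, see \cite{MvM}. Let $J\in\cP_n$ have period $d>2n$, and let $j(w)$ be its restriction to sequences with $u_{k+d}=wu_k$. Then $w^n\det(j(w)-z)$ is a polynomial of degree $2n$ in $w$ with leading coefficient $\pm R^d$. Its roots, the multipliers, are the eigenvalues of the monodromy matrix $T(z)$, which is polynomial in $z$.

The operator $J$ is the direct integral of the matrices $j(w)$, $|w|=1$. Their ordered eigenvalues sweep out $d$ bands, each of which contributes the mass $1/d$ to $\nu$. For all but finitely many real $x$, the multiplicity at $x$ is the number of unimodular multipliers. Jensen's formula in $w$ gives
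\begin{equation}\label{thouless}
\frac1d\sum_{w}\log^+|w|=\int\log|z-x|\,d\nu(x)-\log R ,
\end{equation}
where the sum is over all multipliers at $z$.

Now let a chain be given. Take $n$ sheets $\Omega_j=\bar\bbC\setminus E_j$. Let $D$ be a disc whose closure lies in the upper half-plane, let $D^*$ be its mirror image, and let $b_1,\dots,b_{2N}$ be distinct points of $D$. To \emph{join} two sheets over $D$, we remove $D$ from both and glue in the two-sheeted covering
$$
\Big\{(z,y):\ z\in D,\ y^2=\prod_{i=1}^{2N}(z-b_i)\Big\}
$$
along its two boundary circles. We do the same over $D^*$ with the conjugate points. A \emph{surface over the chain} is a connected surface $\cR_+$ obtained by finitely many such operations over discs with disjoint closures. Such surfaces exist: one can join each sheet to the next.

The surface $\cR_+$ is the interior of a compact bordered Riemann surface, with one boundary circle for each component of each $E_j$. Complex conjugation on the sheets extends to an antiholomorphic involution $\iota$ of $\cR_+$. Let $\cR$ be the double of $\cR_+$, and let $\tau$ be the reflection of $\cR$ in $\partial\cR_+$. Since $z$ is real on the boundary, it extends to a function of degree $2n$ on $\cR$. All its ramification points are simple.

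Let $g(P,Q)$ be the Green function of $\cR_+$, let $\infty_j$ be the infinite point of the $j$-th sheet, and put
\begin{equation}\label{defG}
G(P)=\sum_{j=1}^n g(P,\infty_j).
\end{equation}
Note that $G\circ\iota=G$. We call $\cR_+$ \emph{rational} if all periods of the conjugate differential $*dG$ on $\cR_+\setminus z^{-1}(\infty)$ belong to $2\pi\bbQ$.

\begin{theorem}\label{model}
If $\cR_+$ is a rational surface over a chain, then there is a real $J\in\cP_n$ with this chain as its spectral sets. For almost every $z\in\bbC$ its Lyapunov exponents are the values of $G$ at the $n$ points over $z$, arranged in increasing order.
\end{theorem}

The proof uses the Hardy space model, as in \cite{MY, SVY}. By rationality, for some integer $K\ge1$ there is a single-valued holomorphic function $w$ on $\cR_+$ with $|w|=e^{-KG}$. It is unimodular on the boundary, and its only zeros are the points $\infty_j$, each of order $K$. Multiplying by a unimodular constant, we may assume that $\overline{w\circ\iota}=w$.

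Let $L^2$ be the space on $\partial\cR_+$ with the measure $|{*dG}|$, and let $H^2\subset L^2$ be the Hardy space. The functions from $\cM=\bigcup_{l\ge0}w^{-l}H^2$ are meromorphic in $\cR_+$ with poles only at the $\infty_j$. Let $o_j(f)$ be the order of the pole of $f$ at $\infty_j$, negative in the case of a zero. Put
$$
\deg f=\max_{1\le j\le n}\,(n\,o_j(f)+j),\qquad H_k=\{f\in\cM:\ \deg f\le k\}.
$$
Each $H_k$ is a closed subspace of $L^2$, and
\begin{equation}\label{deg}
\deg(zf)=\deg f+n,\qquad \deg(w^{-1}f)=\deg f+nK .
\end{equation}

\begin{lemma}
The spaces $H_k\ominus H_{k-1}$, $k\in\bbZ$, are one-dimensional and span $L^2$.
\end{lemma}

\begin{proof}
The subspace $H_{k-1}$ is cut out of $H_k$ by one linear condition. A function holomorphic on the closure of $\cR_+$, which vanishes at all infinite points except $\infty_j$, has degree $j$. By \eqref{deg} all degrees occur, so the codimension is one. A function from $\bigcap H_k$ has a zero of infinite order and vanishes. By Runge's theorem on $\cR$, a function holomorphic near $\partial\cR_+$ is a uniform limit on $\partial\cR_+$ of meromorphic functions with poles only at $\infty_1$ and $\tau\infty_1$. Hence $\bigcup H_k$ is dense.
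\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
The conjugation $f\mapsto\overline{f\circ\iota}$ preserves each $H_k$ and commutes with multiplication by $z$ and by $w$. Choose unit vectors $e_k\in H_k\ominus H_{k-1}$ fixed by it, and let $J$ be the matrix of multiplication by $z$ in this basis. It is real and symmetric. By \eqref{deg} it is $(2n+1)$-diagonal and $r_k\ne0$. We choose the signs of the $e_k$ so that $r_k>0$.

Multiplication by $w^{-1}$ is unitary, so $w^{-1}e_k=\epsilon_ke_{k+nK}$ with $\epsilon_k=\pm1$. It commutes with $J$, which gives $\epsilon_{k+n}=\epsilon_k$. Thus $w^{-2}e_k=e_{k+d}$ for $d=2nK$, and $J$ has period $d$. The boundary $\partial\cR_+$ consists of the two sides of each $E_j$, and the measure on it is equivalent to Lebesgue measure. So the spectral sets of $J$ are the $E_j$.

For $P\in\cR_+$ with $z(P)\ne\infty$, the sequence $e_k(P)$ solves $Ju=z(P)u$ and has the multiplier $w(P)^{-2}$, of modulus $e^{dG(P)/n}>1$. The solutions belonging to distinct points over $z$ are linearly independent, because the evaluations at these points are linearly independent functionals on $H^2=H_n$. This proves the last claim.
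\end{proof}

\section{Proof of the Main Theorem}\label{s3}

\subsection{The case of full multiplicity}

Let $J\in\cP_n$ have $E_1=E_n=E$. All multipliers are unimodular at almost every point of $E$, and by continuity at every point. By \eqref{thouless} the potential of $\nu$ is constant on $E$, so $\nu=\omega_E$. Each component of $E$ is a union of whole bands, and therefore its measure is a multiple of $1/d$. Conversely, if these measures are rational, take a periodic Jacobi matrix with spectrum $E$ and let a copy of it act on each residue class modulo $n$.

It remains to realize every chain with $E_1\ne E_n$. In view of Theorem \ref{model}, this follows from the next statement.

\begin{proposition}\label{rational}
Let $\cR_+$ be a surface over a chain with $E_1\ne E_n$, and let $M$ be the number of ramification points of $z$ on its double. Let $D$ be one more disc as in Section \ref{s2}, and let $\cR_+(b)$ be obtained by joining the sheets $1$ and $n$ over $D$ with branch points $b=(b_1,\dots,b_{2N})$. If $N>2nM$, then $\cR_+(b)$ is rational for a dense set of $b$.
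\end{proposition}

We denote by $\cR(b)$ the double of $\cR_+(b)$, and by $P_i\in\cR_+(b)$ the ramification point over $b_i$.

\subsection{Differentials that vanish at the new branch points}

The following lemma is the only place where the assumption $E_1\ne E_n$ is used. The first half of its proof is the usual count behind the Castelnuovo--Severi inequality.

\begin{lemma}\label{vanish}
Let $\omega$ be a meromorphic differential on $\cR(b)$ whose poles are at most simple and lie over infinity. Assume that the real form $\Re\omega$ is $\iota$-invariant and vanishes along $\partial\cR_+(b)$. If $\omega$ vanishes at $P_1,\dots,P_{2N}$, then $\omega=0$.
\end{lemma}

\begin{proof}
The assumptions give $\iota^*\omega=\bar\omega$ and $\tau^*\omega=-\bar\omega$. Hence $\omega$ vanishes at all ramification points of $\cR(b)$ over $D\cup D^*$. The function $f=\omega/dz$ can have poles only at the $M$ remaining ramification points, and these poles are simple. Therefore $f$ satisfies an irreducible equation $\Phi(z,f)=0$ of degree at most $2n$ in $f$ and at most $M$ in $z$.

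Consider the two branches of $f$ on the covering that was glued in over $D$, and suppose that they are different. Then two distinct roots of $\Phi$ merge at every $b_i$. The discriminant of $\Phi$ with respect to $f$ is a nonzero polynomial of degree at most $(4n-2)M<2N$, and it cannot vanish at all these points. So the branches coincide.

By analytic continuation, the restrictions $f_1$ and $f_n$ of $f$ to the sheets $1$ and $n$ coincide in the upper half-plane outside the discs. Take an open interval $I\subset E_1\setminus E_n$. On the first sheet it belongs to the boundary, so $f_1(x+i0)$ is purely imaginary on $I$. On the $n$-th sheet it consists of interior points fixed by $\iota$, so $f_n$ is real on $I$. Thus $f_n=0$ on $I$. Since the surface is connected, $\omega=0$.
\end{proof}

\subsection{Variation of the periods}

Let $B$ be the connected manifold of ordered $2N$-tuples of distinct points of $D$, and let $G$ be the function \eqref{defG} for $\cR_+(b)$. On the double, $2\partial G$ is the differential of the third kind with fixed residues and purely imaginary periods. It therefore depends real-analytically on $b$. In the local coordinate $\xi=\sqrt{z-b_i}$ write
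$$
G=G(P_i)+\Re(G_i\xi)+O(|\xi|^2).
$$
The functions $G_i^2$ are real-analytic on $B$, and they are permuted together with the $b_i$. If one of them vanished identically, then all would, contrary to Lemma \ref{vanish} for $\omega=2\partial G$. Hence the set $B_0$ on which all $G_i\ne0$ is open and dense.

Near a point of $B_0$ we identify the real first cohomology groups of the surfaces $\cR_+(b)\setminus z^{-1}(\infty)$, together with their integer lattices and the action of $\iota$. Let $\chi(b)$ be the class of $\frac1{2\pi}{*dG}$. Its periods around the points $\infty_j$ are fixed integers. Also $\iota^*\chi=-\chi$, since $\iota$ reverses orientation. These conditions define an affine space $\cA$, parallel to
$$
\{\eta\in H^1(\cR_+(b),\bbR):\ \iota^*\eta=-\eta\}.
$$
The equations of $\cA$ have integer coefficients, so rational classes are dense in $\cA$.

\begin{lemma}\label{subm}
The map $b\mapsto\chi(b)\in\cA$ is a submersion at every point of $B_0$.
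\end{lemma}

\begin{proof}
Otherwise the range of its derivative is annihilated by a nonzero class $\sigma\in H_1(\cR_+(b),\bbR)$ with $\iota_*\sigma=-\sigma$. Represent $\sigma$ by a real combination of loops avoiding the infinite points and the ramification points, and put
$$
h(Q)=\int_\sigma *dg(\cdot,Q).
$$
This function is harmonic off the loops, vanishes on the boundary, and has constant jumps across the loops. So $\omega=2\partial h$ extends to a holomorphic differential on $\cR(b)$, which depends only on the class $\sigma$. The integral of $\Re\omega$ over a relative cycle of $(\cR_+(b),\partial\cR_+(b))$ is $\pm2\pi$ times its intersection number with $\sigma$. This pairing is nondegenerate, so $\omega\ne0$. Further, $g(\iota P,\iota Q)=g(P,Q)$, and $\iota$ reverses both the orientation and the class $\sigma$. Hence $\Re\omega$ is $\iota$-invariant.

We now derive the variational formula of Rauch type \cite{Ra} that we need. Move $b_i$ with velocity $\dot b\in\bbC$, and let $\dot G$ be the derivative of $G$ at fixed $z$. It is $\iota$-invariant, vanishes on the boundary, and is harmonic except at $P_i$ and $\iota P_i$. Near $P_i$,
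$$
\dot G=\Re\frac{q}{\xi}+O(1),\qquad q=-\frac12G_i\dot b .
$$
The derivative of $g(\cdot,Q)$ with respect to $Q$ at $P_i$, in the direction $q$ of the coordinate $\xi$, has the same singularity. By the maximum principle, $\dot G$ is the sum of this derivative and its image under $\iota$. If $\omega=(h_i+O(\xi))\,d\xi$ at $P_i$, we obtain
$$
0=\int_\sigma *d\dot G=2\Re(h_iq)=-\Re(h_iG_i\dot b).
$$
Since $\dot b$ is arbitrary and $G_i\ne0$, the differential $\omega$ vanishes at every $P_i$. This contradicts Lemma \ref{vanish}.
\end{proof}

A submersion is an open map, so every open subset of $B_0$ contains a point $b$ for which $\chi(b)$ is rational. This proves Proposition \ref{rational} and Theorem \ref{main}.

\section{Lyapunov exponents}\label{s4}

\subsection{Necessary conditions}

Let $J\in\cP_n$ be real. Up to a positive factor, $\Gamma_j$ is the logarithm of the spectral radius of an exterior power of $T(z)$, so it is continuous and subharmonic. By \eqref{thouless},
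\begin{equation}\label{th2}
\Gamma_1(z)=n\int\log|z-x|\,d\nu(x)-n\log R .
\end{equation}
Substituting a solution $u_k=w_1^{k/d}p_k$ with periodic $p_k$ into $Ju=zu$, we get $|z|\le Ce^{\gamma_1(z)}$. Together with \eqref{th2} this gives the growth condition in (i). Thus the system is admissible, and $\gamma_j=0$ on $E_j$.

For any $\Sigma$-admissible system, $\gamma_1=\Gamma_1-\Gamma_2$ is nonnegative and superharmonic off $\Sigma$. By the minimum principle,
\begin{equation}\label{lower}
\gamma_1\ge G_\Sigma .
\end{equation}

Now let Lyapunov exponents of matrices with spectra in $\Sigma$ converge in $L^1_{\rm loc}$. The limits of the $\Gamma_j$ have subharmonic representatives. The order relations, the symmetry and \eqref{lower} hold for the limit almost everywhere, and hence everywhere, as one sees by averaging over small discs. The representation \eqref{th2} also passes to the limit, and the growth condition follows from it and \eqref{lower}. Finally, Lebesgue measure on a real interval has a continuous potential, so by the Riesz decomposition the integrals of the $\Gamma_j$ over intervals converge. Hence the condition that $\gamma_j=0$ a.e. on $E_j$ is preserved. This proves one inclusion in each part of Theorem \ref{lyap}.

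We prove the opposite inclusions simultaneously. In case (a) let $I=\{2,\dots,n\}$. In case (b) let $I=\{1,\dots,n\}$ and start with $E_j=\emptyset$ for all $j$; the spectrum will be created during the construction. The idea that many thin handles act as a distributed coupling between sheets comes from homogenization theory, see \cite{BK}.

\subsection{Smoothing of the Riesz measures}

Fix a system as in Theorem \ref{lyap}. Let $\mu_j$ be the Riesz measure of $\Gamma_j$, and let $\mu_{n+1}=0$. By (i), $\mu_j$ has mass $n-j+1$ and $\Gamma_j=\int\log|z-\zeta|\,d\mu_j(\zeta)+{\rm const}$. We claim that
\begin{equation}\label{rep}
\gamma_j(z)=h_j(z)+\int g_j(z,\zeta)\,d(\mu_{j+1}-\mu_j)(\zeta),\qquad z\notin E_j .
\end{equation}
If $E_j=\emptyset$, this holds with $g_j=-\log|z-\zeta|$ and a constant $h_j$. Otherwise $g_j$ is the Green function of $\Omega_j$, extended by zero to $E_j$, and $h_j=G_{E_j}$. Indeed, if $\omega_z$ is the harmonic measure of $\Omega_j$, then
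$$
\log|z-\zeta|=\int\log|x-\zeta|\,d\omega_z(x)-g_j(z,\zeta)+G_{E_j}(z),
$$
and $\int\gamma_j\,d\omega_z=0$. In case (a) the measure $\mu_1$ is carried by $E_1$ and does not contribute to \eqref{rep}.

Let $W$ be the Sobolev space $W^{1,2}$ of the Riemann sphere, and let $W^*$ be its dual. The function $\Gamma_j-\frac{n-j+1}2\log(1+|z|^2)$ is bounded, and its spherical Laplacian is bounded below. Hence it belongs to $W$, and $\mu_j\in W^*$.

Fix $\ve\in(0,1)$. From now on $C$ denotes constants independent of $\ve$ and of the later choices. For $j\in I$ choose a positive measure $\hat\mu_j$, symmetric in the real axis and of the same mass as $\mu_j$, such that $\|\hat\mu_j-\mu_j\|_{W^*}\le\ve$ and
\begin{itemize}
\item for $j\ge2$, it has a bounded planar density and compact support in $\bbC\setminus\bbR$;
\item for $j=1$, it has a bounded linear density and compact support in the interior of $\Sigma$.
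\end{itemize}
In the first case we smooth $\mu_j$ on the sphere, cut the density off near $\bbR\cup\{\infty\}$, and renormalize. In the second we contract $\mu_1$ slightly and smooth it along $\bbR$.

Define $\hat\gamma_j$ by \eqref{rep} with these measures. If $E_j=\emptyset$, we adjust the constant $h_j$ so that $\hat\gamma_j-\gamma_j$ has spherical mean zero. The functions $\hat\gamma_j$ are continuous, and the energy estimate for the Poisson equation gives
\begin{equation}\label{close}
\|\hat\gamma_j-\gamma_j\|_W\le C\ve .
\end{equation}
With the convention $\hat\gamma_0=-\hat\gamma_1$, put
$$
\alpha_j=\hat\gamma_j-\hat\gamma_{j-1},\qquad a_j=|\alpha_j|+\ve,\qquad j\in I .
$$
By (i) and \eqref{close}, $\alpha_j$ is the sum of a nonnegative function, bounded by $C$ on the support of $\hat\mu_j$, and a function $\phi$ with $\|\phi\|_W\le C\ve$. Here $\int|\phi|\,d\hat\mu_j\le C\ve$, because $\|\hat\mu_j\|_{W^*}\le C$. Since $0\le a_j-\alpha_j\le\min(2a_j,\,2|\phi|+\ve)$, we obtain
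\begin{equation}\label{resid}
\int a_j\,d\hat\mu_j\le C,\qquad \int\frac{(a_j-\alpha_j)^2}{a_j}\,d\hat\mu_j\le C\ve .
\end{equation}

\subsection{Thin handles}

In this subsection $\ve$ is fixed, and the symbols $o$ and $O$ refer to $\delta\to0$. Cover the supports of the $\hat\mu_j$ by a grid of squares of side $\delta$, or by intervals of length $\delta$ for $j=1$. Move the $\hat\mu_j$-mass of each cell to one point $c$ of that cell, discarding cells of zero mass. We say that $c$ has \emph{type} $j$, and we denote its mass by $t_c$; thus $t_c=O(\delta)$. We choose the points symmetrically in the real axis, and so that any two of them, whatever their types, are at distance at least $\delta/(2n)$. There are $O(\delta^{-2})$ points.

Define $u_j$ as $\hat\gamma_j$, with the same $h_j$ but with these atomic measures, and put $u_0=-u_1$. Let $D_c$ be the disc of radius $s=\delta^3$ centered at $c$. Then
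\begin{equation}\label{unif}
u_j-\hat\gamma_j=o(1)\quad\text{uniformly outside the discs }D_c .
\end{equation}
Indeed, the cells within distance $\sqrt\delta$ of $z$ have total mass $O(\sqrt\delta)$ and contribute $O(\sqrt\delta\log(1/\delta))$. On each of the other cells the oscillation of the kernel is $o(1)$.

Let $c$ have type $j$, and write $t=t_c$, $a=a_j(c)$. For $|z-c|\le\delta/(4n)$ we have
$$
u_j=t\log\frac{|z-c|}s+\Re A(z),\qquad u_{j-1}=-t\log\frac{|z-c|}s+\Re B(z),
$$
where $A$ and $B$ are holomorphic and real at $c$. Applying \eqref{unif} on the circle $|z-c|=\delta/(4n)$, we find that
\begin{equation}\label{AB}
A(c)-B(c)=\alpha_j(c)+o(1),\qquad |A'|+|B'|=O(1/\delta)\ \text{ on }D_c .
\end{equation}

Put $\rho=se^{-a/(2t)}$. Since $a\ge\ve$, the ratio $\rho/s$ is exponentially small in $1/\delta$. If $j\ge2$, we join the sheets $j$ and $j-1$ over $D_c$ with the branch points $c\pm2\rho$. The resulting handle has the coordinate $\zeta$ given by
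$$
z-c=\rho(\zeta+1/\zeta),
$$
with $|\zeta|>1$ on sheet $j$. If $j=1$, we cut the first sheet along $[c-2\rho,c+2\rho]$ and keep only the half $|\zeta|\ge1$ in all that follows. In case (b) these cuts lie in $\Sigma$ and form the new set $E_1$, while $E_n$ remains empty. In both cases we get a connected surface over a chain with $E_1\ne E_n$.

On the two ends of the handle,
\begin{align*}
u_j&=t\log|\zeta|+A(c)-a/2+\Re f_+, & f_+&=A-A(c)+t\log(1+\zeta^{-2}),\\
u_{j-1}&=t\log|\zeta|+B(c)+a/2+\Re f_-, & f_-&=B-B(c)-t\log(1+\zeta^{2}).
\end{align*}
By \eqref{AB}, $|f_\pm|+s|df_\pm/dz|=O(\delta^2)$ for $s/2\le|z-c|\le s$. Let $\varphi$ be a smooth function of $z$ which vanishes for $|z-c|\le s/2$, equals $1$ near $\partial D_c$, and has gradient at most $C/s$. Let $\psi$ be the continuous function of $y=\log|\zeta|$ which equals $A(c)-a/2$ for $y\ge a/(4t)$, equals $B(c)+a/2$ for $y\le-a/(4t)$, and is linear in between. On the handle define
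\begin{equation*}
U=t\log|\zeta|+\psi+\varphi\Re f_\pm,\qquad
\beta=t\,d\log|\zeta|-{*d}(\varphi\Im f_\pm).
\end{equation*}
On the rest of sheet $j$ put $U=u_j$ and $\beta=du_j$.

The function $U$ is continuous off the infinite points, has the same poles as $G$, and vanishes on the boundary. For $j=1$ the last property holds because $B=-A$. The form $\beta$ is smooth and co-closed off the infinite points. The difference $dU-\beta$ is supported on the handles. On each of them it consists of $d\psi$, with
$$
\|d\psi\|^2\le4\pi t\,\frac{(A(c)-B(c)-a)^2}{a},
$$
and of terms whose squared $L^2$ norm is $O(\delta^4)$. By \eqref{AB}, summation over $c$ gives, up to $o(1)$, Riemann sums for the second integrals in \eqref{resid}. Hence for small $\delta$
\begin{equation}\label{defect}
\|dU-\beta\|^2\le C\ve .
\end{equation}

We now make the surface rational. Take a small disc $D'$ in the upper half-plane, away from all $D_c$. There, on the sheets $1$ and $n$, we have $\beta=-{*d}\tilde u$, where $\tilde u$ is a harmonic conjugate of $U$. Since a point has zero capacity, there is a smooth function with values in $[0,1]$ and arbitrarily small Dirichlet integral which equals $1$ near $\partial D'$ and vanishes near the closure of a smaller disc $D$. Multiply $U$ and $\tilde u$ by it, and do the same over the mirror disc. If $D'$ is small enough, \eqref{defect} still holds.

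Now $U$ and $\beta$ vanish over $D\cup D^*$ on both sheets. We may therefore join these sheets over $D$ with any branch points, extending $U$ and $\beta$ by zero. By Proposition \ref{rational} we can do this so that the resulting surface $\cR_+$ is rational. Let $J_\ve$ be the matrix given by Theorem \ref{model}.

\subsection{Comparison with the Green function}

Let $G$ be the function \eqref{defG} for $\cR_+$, and let $v=G-U$. We use the orthogonality argument of Prager and Synge \cite{PS}. The function $v$ has no poles and vanishes on the boundary. The form $dG-\beta$ is smooth and co-closed on the whole surface, so it is orthogonal to $dv$. Hence $\|dv\|^2=\langle\beta-dU,dv\rangle$, and
\begin{equation}\label{dv}
\|dv\|\le C\sqrt\ve .
\end{equation}

Let $v_j$ be the restriction of $v$ to the part of sheet $j$ outside the discs $D_c$, $D$, $D^*$. We may assume that the concentric discs of twice the radius are disjoint. Extension from an annulus of fixed shape into its hole increases the Dirichlet integral by a bounded factor. So $v_j$ extends to the sphere, and by \eqref{dv} and the Poincar\'e inequality there is a constant $\kappa_j$ with
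\begin{equation}\label{kappa}
\|v_j-\kappa_j\|_W\le C\sqrt\ve .
\end{equation}

We show that the $\kappa_j$ are small. In case (a), $v_1$ vanishes on $E_1$, so $|\kappa_1|\le C\sqrt\ve$. In case (b) put $v_0=0$ and $\kappa_0=0$. For $j\in I$ let $\lambda_j$ be the measure that spreads the mass $t_c$ uniformly over $\partial D_c$ for each $c$ of type $j$. As in \eqref{unif}, its potential is uniformly close to that of $\hat\mu_j$. Hence $\|\lambda_j\|_{W^*}\le C$ for small $\delta$.

The handle over $D_c$ is an annulus of modulus comparable to $a_j(c)/t_c$. So the means of $v_j$ and $v_{j-1}$ over $\partial D_c$ differ by at most $C(a_j(c)/t_c)^{1/2}$ times the $L^2$ norm of $dv$ on this handle. For $j=1$ we use here that $v$ vanishes on the cut. By the Cauchy--Schwarz inequality and \eqref{resid},
$$
\Big|\int(v_j-v_{j-1})\,d\lambda_j\Big|\le C\Big(\sum_ct_ca_j(c)\Big)^{1/2}\|dv\|\le C\sqrt\ve .
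$$
The mass of $\lambda_j$ is at least one, so \eqref{kappa} gives $|\kappa_j-\kappa_{j-1}|\le C\sqrt\ve$. Thus $\|v_j\|_W\le C\sqrt\ve$ for all $j$.

Outside the discs, whose total area may be taken smaller than $\ve$, the restriction of $G$ to sheet $j$ satisfies
$$
G-\gamma_j=v_j+(u_j-\hat\gamma_j)+(\hat\gamma_j-\gamma_j).
$$
By \eqref{unif} and \eqref{close}, the right-hand side tends to zero locally in measure as $\ve\to0$, provided that $\delta=\delta(\ve)$ is small enough. The $\gamma_j$ are in increasing order, so sorting the $n$ values of $G$ does not increase the largest of these differences. Thus the Lyapunov exponents of $J_\ve$ converge to the $\gamma_j$ locally in measure.

It follows that the constants $\log R$ in \eqref{th2} stay bounded. Then \eqref{th2} shows that the exponents are locally uniformly bounded, so they converge in $L^1_{\rm loc}$. Theorem \ref{lyap} is proved.

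\subsection{The outer diagonal and the density of states}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{th2}, convergence of $\Gamma_1$ in $L^1_{\rm loc}$ implies convergence of $R$ and weak convergence of $\nu$.

(a) By \eqref{lower}, $\Gamma_1\ge nG_{E_1}$, and comparison at infinity gives $R\le\capa E_1$. The lower bound is trivial if $E_n=\emptyset$. Otherwise it follows from the case $j=1$ of the inequality $\Gamma_j\le\sum_{i\ge j}G_{E_i}$, which we prove by downward induction. The difference of its two sides is bounded, continuous, and subharmonic off $E_j$. On $E_j$ it equals $\Gamma_{j+1}-\sum_{i>j}G_{E_i}\le0$, where $\Gamma_{n+1}=0$. So the maximum principle applies.

The set described in Theorem \ref{lyap}(a) is convex and contains the system $(G_{E_1},\dots,G_{E_1})$. If $E_n\ne\emptyset$, it contains $(G_{E_1},\dots,G_{E_n})$. If $E_n=\emptyset$, it contains $(G_{E_1},\dots,G_{E_1},G_{E_1}+\kappa)$ for all $\kappa\ge0$. This proves the density.

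(b) At all but finitely many $x\in E$ we have $\gamma_{m+1}(x)>\gamma_m(x)=0$. Near such a point $\Gamma_{m+1}$ is harmonic and symmetric. Hence, by \eqref{lower},
$$
\pi n\,\nu'(x)=\partial_y(\gamma_1+\dots+\gamma_m)(x+i0)\ge m\,\partial_yG_E(x+i0)=\pi m\,\omega_E'(x).
$$
Conversely, let $\nu=\frac mn\omega_E+\frac{n-m}n\nu_0$, where $\nu_0$ is a probability measure on $E$. By approximation we may assume that $\nu_0$ has a bounded density. Apply Theorem \ref{lyap}(a) to the system with $\gamma_j=G_E$ for $j\le m$ and $\gamma_j=\int\log|z-x|\,d\nu_0(x)+\kappa$ for $j>m$, where $\kappa$ is large.
\end{proof}

\section{Functional model for matrix Hill operators}\label{s5}

We prove Theorem \ref{hill}. Surfaces over the given sets are defined as in Section \ref{s2}. Now the points $\infty_j$ lie on the boundary, and $1/k$ is a local coordinate at each of them, where $k=\sqrt z$ and $\Im k>0$ in $\cR_+$. We replace \eqref{defG} by the positive harmonic function $G$ which vanishes on the rest of the boundary and equals $\Im k+O(1)$ at every $\infty_j$. Let $\Theta$ be the multivalued analytic function with $\Im\Theta=G$. On the double, $d\Theta$ has real periods, and its only poles are the $\infty_j$, where $d\Theta=(1+O(k^{-2}))\,dk$.

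The next lemma is the standard Baker--Akhiezer construction \cite{Kr, Du}. We include the short proof.

\begin{lemma}\label{BA}
If $w=e^{iT\Theta}$ is single-valued on $\cR_+$ for some $T>0$, then the $E_j$ are the spectral sets of a Hill operator with a smooth real symmetric potential.
\end{lemma}

\begin{proof}
Normalize $w$ by $\overline{w\circ\iota}=w$ and extend it to $\cR$ by reflection. Then $we^{-iTk}\to\pm1$ at each $\infty_j$. After doubling $T$ we may assume that all these limits equal $1$.

By Hopf's lemma, $d\Theta$ has no zeros on $\partial\cR_+$ and has a constant sign there. So its zeros in $\cR_+$ form a divisor $\cD$ of degree $p+n-1$, where $p$ is the genus of $\cR$. For $x\in\bbR$ let $\cB_x$ be the space of functions $\psi$, meromorphic on $\cR\setminus z^{-1}(\infty)$ with poles bounded by $\cD$, such that $e^{-ikx}\psi$ is holomorphic at each $\infty_l$. By the Riemann--Roch theorem, $\dim\cB_x\ge n$.

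Put $\psi^\sharp=\overline{\psi\circ\tau}$. If $e^{-ikx}\psi$ vanishes at all $\infty_l$, then $\psi\psi^\sharp d\Theta$ is holomorphic on $\cR$. Hence $\int_{\partial\cR_+}|\psi|^2d\Theta=0$, and $\psi=0$. It follows that $\cB_x$ has a unique basis, smooth in $x$, with
$$
\psi_j=e^{ikx}\big(\delta_{jl}+\Xi_{jl}(x)k^{-1}+O(k^{-2})\big)\quad\text{at }\infty_l .
$$
For the column $\psi=(\psi_j)$ the same uniqueness gives
$$
-\psi''+2i\,\Xi'\psi=z\psi,\qquad \psi(x+T)=w\psi(x),\qquad \overline{\psi\circ\iota}=\psi .
$$
Thus $V=2i\,\Xi'$ is $T$-periodic and real. The residues of $\psi_j\psi_l^\sharp d\Theta$ add up to zero, which gives $\Xi^*=-\Xi$. So $V$ is symmetric.

The $2n$ solutions attached to the points over $z$ are linearly independent for large $z$, and hence for all but finitely many $z$. Their multipliers are the values of $w$, which are unimodular exactly on $\partial\cR_+$. Therefore the spectral sets are the $E_j$.
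\end{proof}

Let $E_1\ne E_n$. The proof of Proposition \ref{rational} applies with three changes. In Lemma \ref{vanish} we allow double poles at infinity; this does not affect the count, since $dz$ now has triple poles there. The differential $2\partial G$ is of the second kind with fixed principal parts, so it is again real-analytic in $b$, and $\dot G$ is regular at the $\infty_j$. Finally, $\cA$ is the $\iota$-anti-invariant subspace of $H^1(\cR_+(b),\bbR)$ itself. We obtain a surface on which all periods of $d\Theta$ lie in $2\pi\bbQ$, and Lemma \ref{BA} gives the required operator.

Now let $E_1=E_n=E$. If $E$ is the spectrum of a scalar Hill operator, take the direct sum of $n$ copies of it. Conversely, let an $n\times n$ Hill operator have these spectral sets. For $z\notin E$ exactly $n$ of its multipliers lie in the unit disc. Their product $w(z)$ is holomorphic and has no zeros in $\bbC\setminus E$, and $|w|\to1$ on $E$. So $-\log|w|$ is a positive harmonic function vanishing on $E$. It must be a positive multiple of the function $G$ of the one-sheeted surface $\bbC\setminus E$. Lemma \ref{BA} with $n=1$ shows that $E$ is the spectrum of a scalar Hill operator. Theorem \ref{hill} is proved.

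\end{document}
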